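# Short collisions in sponge hashing with preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sponge hash function built from a random permutation, whose rate and capacity parts take $R$ and $C$ values respectively. An attacker stores $S$ bits about the permutation, receives a random initialization vector, and makes $T$ forward or inverse queries in order to find two colliding messages of at most $B$ blocks. The best known attack succeeds with probability about $STB/C+T^2/\min\{C,R\}$. For $B\ge3$ the best known upper bound was $ST^2/C+T^2/R$, which ignores the length of the messages and provably cannot be improved by the multi-instance method. We show that, up to logarithmic factors, the success probability is at most
$$\Big(1+\frac{ST^2}{C}\Big)\Big(\frac{(S+T)TB}{C}+\frac{T^2}{R}\Big).$$
In the range $ST^2\le C$ this proves that the known attack is optimal for every constant $B\ge2$, and for all $2\le B\le T$ when $S\ge T$.

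## 1. Introduction

A standardized hash function stays in use for decades, so an attacker can afford a long precomputation whose result is reused against many targets. The usual defence is to hash with a random initialization vector (IV) that is chosen after the precomputation. To judge this defence one needs the trade-off between the size $S$ of the stored advice and the work $T$ spent on each target.

We study this trade-off for the sponge construction [BDPV07], which underlies SHA-3. If messages may be arbitrarily long, the optimal probability of finding a collision is about $ST^2/C+T^2/R$ [CDG18]. The matching attack outputs messages of about $T$ blocks, far too long to be used. Is it harder to find a *short* collision?

For Merkle–Damgård hashing the answer is known to be yes. A sponge, however, is built from a permutation that can also be evaluated backwards. Starting from an internal value at which a collision is known, $ST$ inverse queries produce $ST$ values that lead to it in a single block. Then $T$ forward queries from a new IV meet one of these values with probability about $ST^2/C$. A short collision is therefore within reach of the attacker just as often as a long one. Existing proofs effectively allow the attacker to remember $ST$ queries, so they cannot exclude this strategy.

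A real attacker remembers only $S$ bits. It has to recognize which of its $T$ candidates is the useful one, with about one query available per candidate. We show that this is impossible, and deduce the first security bound that depends on the length for $B\ge3$.

### 1.1 Informal statement of the main result

Let $\varepsilon(S,T,B)$ be the largest probability of finding a collision with at most $B$ blocks. Suppose that $ST^2\le C$ and $2\le B\le T$. We prove that, up to logarithmic factors,
$$\varepsilon(S,T,B)\asymp\min\Big\{1,\ \frac{STB}{C}+\frac{T^2}{\min\{C,R\}}\Big\}\tag{STB}$$
whenever $B$ is a constant or $S\ge T$. For example, take $S=T=C^{1/3}$, $R\ge C$ and $B=3$. Earlier results allowed a constant success probability here. The correct order is $C^{-1/3}$.

### 1.2 Related work

Akshima, Cash, Drucker and Wee [ACDW20] conjectured the analogue of (STB) for Merkle–Damgård hashing and proved it for $B=2$. Ghoshal and Komargodski [GK22] extended this to constant $B$. Akshima, Guo and Liu [AGL22] proved it for all $B$ when $ST^2$ is at most the size of the range, which corresponds to our condition $ST^2\le C$. Inverse queries do not arise in that setting.

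The two papers closest to ours concern sponges. Freitag, Ghoshal and Komargodski [FGK22] gave the attack attaining the right side of (STB). For $B=2$ they proved an upper bound with an additional term $S^2T^4/C^2$, which is tight when $ST^3\le C$. Akshima, Duan, Guo and Liu [ADGL23] simplified that proof and improved the bound for $B=1$, a case that behaves differently. They also showed that the multi-instance method can improve neither the bound for $B=2$ nor, for $B\ge3$, the bound of [CDG18]. The optimality of the attack was left open in both papers.

Two standard ways of removing advice are presampling [Unr07, CDGS18] and reduction to many instances [IK10, ACDW20, CGLQ20]. We begin with the second, but keep the fact that the instances are solved by independent runs of one algorithm. Refinements of this kind were used for decision problems in [GGKL21, ABGXY24]. A different route around the limits of the multi-instance method, for non-adaptive algorithms, appears in [DKM25].

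Several of our tools are borrowed. The counting of ancestors in Proposition 1 follows the approach of [ACDW20, AGL22]. Hiding a random part of the oracle comes from the compression argument of [DTT10], and finding frequent queries by sampling runs goes back to [IR89]. We use superadditivity of information as in direct sum theorems [BJKS04]. On the attack side, trade-offs involving many candidate targets were studied in [BS00].

### 1.3 Contributions

Theorem 1 is, to our knowledge, the first improvement on [CDG18] for any $B\ge3$. For $B=2$ it extends the range of optimality from $ST^3\le C$ to $ST^2\le C$. It also remains non-trivial for some parameters with $ST^2>C$, where the earlier bounds for $B\ge2$ are vacuous. The main new ingredient is Proposition 2, which limits how often an algorithm can recognize values that were produced by inverse queries.

We do not prove (STB) for all parameters. The remaining cases are listed in Section 5.

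### 1.4 Structure

Section 2 defines the problem and the graph-theoretic notions that we need. Section 3 states the results, Section 4 outlines their proofs, and Section 5 lists open problems. Complete proofs are in Appendices A–C.

### 1.5 Notation

Let $R,C\ge2$ and $N=RC$. The symbol $O(\cdot)$ hides absolute constants, while $\lesssim$ and $\asymp$ also hide fixed powers of $\log N$. For a sufficiently large absolute constant $c_0$ we set
$$L=\lceil c_0\ln N\rceil,\qquad \lambda=ST^2/C,\qquad Q=2ST,$$
$$h=\lceil L(1+\lambda)\rceil,\qquad g=6Th,\qquad s=L^3(S+T)(1+\lambda).$$

We use the following standard tail bound. Suppose that each of $q$ successive events has conditional probability at most $p$ given the past. Then for every integer $t\ge1$,
$$\Pr[\text{at least }t\text{ of them occur}]\le\binom qtp^t\le(eqp/t)^t.\tag{1.1}$$
In particular, this probability is at most $2^{-t}$ for every real $t\ge6qp$.

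## 2. Collision finding, the sponge graph and records

### 2.1 Collision finding with advice

A *state* is an element of $\Omega=[R]\times[C]$, where $[R]$ carries an abelian group structure. Its two coordinates are its *rate* and its *capacity*. Let $\Pi$ be a uniformly random permutation of $\Omega$.

To hash a message $(m_1,\dots,m_b)\in[R]^b$ with IV $a\in[C]$, start from the state $(0,a)$. For $i=1,\dots,b$, add $m_i$ to the rate and apply $\Pi$. The hash is the rate of the final state.

**Definition 1.** An $(S,T)$-attacker computes $S$ bits of advice as an arbitrary function of $\Pi$. Its online algorithm receives the advice and a uniform IV, makes at most $T$ classical queries to $\Pi$ or $\Pi^{-1}$, and outputs two messages. It succeeds if the messages are distinct, have between $1$ and $B$ blocks each, and have the same hash. We write $\varepsilon(S,T,B)$ for the largest success probability.

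Our main bound is trivial if $ST>C$ or $T^2>R/L$. All auxiliary statements are therefore made under the following assumption.

**Assumption 1.** We have $1\le B\le T$, $S\ge1$, $ST\le C$ and $T^2\le R/L$.

It implies $T(Q+T)\le N/2$. In particular, as long as at most $Q+T$ values of $\Pi$ are known, a new answer equals any given state with probability at most $2/N$.

### 2.2 The sponge graph

An *edge* is a pair $e=(x,x')$ with $\Pi(x)=x'$. We call $x$ its input and $x'$ its output. Its *tail* is the capacity of $x$, its *head* is the capacity of $x'$, and its *label* is the rate of $x'$. This defines a directed multigraph on $[C]$. For a set $K$ of edges, $V(K)$ is the set of their heads and tails.

Messages of $b$ blocks correspond bijectively to walks of length $b$ from $a$. The hash of a message is the label of the last edge of its walk.

For $e\in K$, let $K[e]$ be the set of edges that lie on some walk in $K$ of length at most $B$ starting with $e$.

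**Definition 2.** Let $v$ be a vertex, $\mathcal V$ a set of vertices and $\Lambda$ a set of labels. A set $E$ of edges is *safe* for $(v,\mathcal V,\Lambda)$ if $|E|\le T$, its heads are distinct and lie outside $\mathcal V\cup\{v\}$, and its labels are distinct and lie outside $\Lambda$.

Every subset of a safe set is safe.

### 2.3 Records

A *record* is a list of at most $Q$ distinct edges, each tagged *forward* or *inverse*. An *exploration* is a deterministic algorithm that makes at most $Q$ queries. Its record lists the edges that it finds, in order of discovery, each tagged by the direction of the first query that found it.

The *free end* of an edge is its head if the edge is forward, and its tail if it is inverse. An edge is a *clash* if its free end equals its other end or an end of an earlier edge. A forward edge that is not a clash is a *tree edge*.

Each vertex is the head of at most one tree edge, and the edges of a walk made of tree edges occur in the record in the order of the walk. Thus the tree edges form a forest, and we may speak of the ancestors of a vertex. Let $D(v)$ be the set of edges on walks of at most $2B$ tree edges from $v$.

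Consider a forward edge $f$ with tail $z$, and the part of the record that precedes $f$. In that part, let $w$ be the most distant vertex among $z$ and its first $B$ ancestors for which $|D(w)|\le T$. We call $f$ a *label clash* if $w$ exists and $f$ has the same label as an edge of $D(w)$.

**Definition 3.** A record is *regular* if it has at most $3s$ clashes, at most $3s$ label clashes and, for every set $\Lambda$ of labels, at most $|\Lambda|(12Q/R+L)+3s$ forward edges with label in $\Lambda$.

**Lemma 1.** *The record of any fixed exploration is regular with probability at least $1-4\cdot2^{-3s}$.*

The proof is in Appendix C.1.

## 3. Results

### 3.1 The trade-off for short collisions

**Theorem 1.** *For all $S\ge1$ and $1\le B\le T$,*
$$\varepsilon(S,T,B)=O\left(\log^{10}(RC)\,\Big(1+\frac{ST^2}{C}\Big)\Big(\frac{(S+T)TB}{C}+\frac{T^2}{R}\Big)\right).$$

For $2\le B\le T$, the attack of [FGK22] shows that $\varepsilon(S,T,B)$ is at least the right side of (STB), up to logarithmic factors. Comparing the two bounds gives the following.

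**Corollary 1.** *Let $ST^2\le C$ and $2\le B\le T$. Then (STB) holds if $B\lesssim1$, or if $S\ge T$, or if $C\ge BR$.*

*Proof.* We have $1+\lambda\le2$. The only term of Theorem 1 that is absent from (STB) is $T^2B/C$. In the three cases it is $\lesssim T^2/C$, at most $STB/C$, and at most $T^2/R$, respectively. ∎

**Table 1.** Bounds for $ST^2\le C$, omitting logarithms and the common term $T^2/\min\{C,R\}$.

| Length | Attack [FGK22] | Previous upper bound | Theorem 1 |
|---|---|---|---|
| $B=2$ | $ST/C$ | $ST/C+S^2T^4/C^2$ [FGK22] | $ST/C$ |
| constant $B\ge3$ | $ST/C$ | $ST^2/C$ [CDG18] | $ST/C$ |
| $3\le B\le T$ | $STB/C$ | $ST^2/C$ [CDG18] | $(S+T)TB/C$ |

### 3.2 Forward and inverse edges

Theorem 1 rests on one statement for each kind of edge. The first is deterministic. It says that few vertices lead to trouble through forward edges.

**Proposition 1.** *Let $X$ be a regular record, let $K$ be a subset of its edges, and let $|\mathcal V|,|\Lambda|\le g$. All but $O(sB)$ vertices $v$ have both of the following properties.*

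1. *The union of the sets $K[e]$, over the edges $e\in K$ that leave $v$ and are forward in $X$, is safe for $(v,\mathcal V,\Lambda)$.*
2. *At most one inverse edge of $X$ leaves $v$.*

The example in the introduction shows that no such count is possible for inverse edges. We show instead that they are hard to find from their tails.

A *target algorithm* $\mathcal A$ is a deterministic algorithm that receives $Y=(Y_1,\dots,Y_T)\in\Omega^T$ and makes at most $T$ queries, never finding the same edge twice. Let $Y$ be uniform and let $y_j$ be the capacity of $Y_j$. For fixed $\Pi$ and an edge $e$, put
$$\theta(e)=\frac1T\sum_{j=1}^T\Pr_Y\big[\mathcal A\text{ queries }e\ \big|\ y_j=\operatorname{tail}(e)\big].$$
Queries in either direction count.

**Proposition 2.** *Fix a target algorithm $\mathcal A$ and an exploration $\mathcal K$ that makes at most $ST$ queries. With probability at least $1-2^{-s}$ over $\Pi$, there is a regular record $X$ that contains all edges found by $\mathcal K$ and satisfies*
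$$\sum_{e\text{ inverse in }X}\theta(e)=O(L^7s).$$

The order and the tags in $X$ may differ from those in the record of $\mathcal K$. An algorithm that was handed that record could make the sum as large as $ST$, so it is essential that $\mathcal A$ is fixed in advance.

## 4. Sketch proof of main results

### 4.1 Theorem 1

It suffices to fix the advice and bound the probability that $S$ independent runs all succeed. Let $K$ be the set of edges found by the earlier runs. Apart from birthday events, the next run can succeed only if it reaches a vertex of $K$ by a new forward query and then uses edges leaving that vertex whose continuations are unsafe. Proposition 1 handles the case in which these edges are forward.

To use Proposition 2 we need independent targets, whereas the answers seen by a run are determined by $\Pi$ and the IV. We therefore answer the relevant new queries from random tapes. This requires knowing that these queries are not in $K$. We fix in advance the tape that supplies most of the answers. Only about $h$ of its entries meet $K$, so the necessary information about $K$ fits in $s/2$ bits, and a union bound over it is affordable. The remaining answers, a fraction $1/(2B)$, serve as targets. This sampling is the source of the factor $B$.

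### 4.2 Proposition 2

We let $X$ begin with $S$ sample runs of $\mathcal A$. An edge that is found late in $X$ is then rarely queried by $\mathcal A$.

Suppose for simplicity that many inverse edges have $\theta(e)\asymp1$. Hide a random fraction $\alpha$ of all edges. The hidden queries of a run carry about $\alpha T$ bits, and so about $\alpha$ bits about each target. Thus only a fraction of about $\alpha$ of the vertices visibly change these queries when supplied as a target. This set of vertices can be approximated while looking at very few hidden edges, and it contains the tail of nearly every hidden edge with large $\theta$.

However, the tails of hidden inverse edges are fresh random values, and are very unlikely to fall into a small set that is determined without them. A change of measure turns this into an exponentially small probability bound.

## 5. Open problems

When $S<T$, $C<BR$ and $ST^2\le C$, Theorem 1 can exceed (STB) by a factor of up to $\min\{B,T/S\}$. One source of this loss is that we describe up to $2T$ old edges whenever a run meets $K$.

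**Open problem 1.** Can $(S+T)TB/C$ be replaced by $(STB+T^2)/C$ in Theorem 1?

For $S=T$, $R\ge C$ and constant $B\ge2$, Theorem 1 shows that constant success probability requires $T\gtrsim C^{2/5}$. Earlier bounds gave $C^{1/3}$, and the known attack needs $C^{1/2}$.

**Open problem 2.** Determine $\varepsilon(S,T,B)$ for $ST^2\gg C$.

## Appendix A. Proof of Theorem 1

### A.1 Reduction to independent runs

By fixing its coins we may take the attacker to be deterministic. After replacing $T$ by $T+2B\le3T$, we may assume that it queries every edge of its two output walks, never finds the same edge twice, and makes exactly $T$ queries. We may also impose Assumption 1.

Fix an advice string, an index $i\le S$ and IVs $a_1,\dots,a_{i-1}$. Let $\mathcal K$ be the exploration that runs the online algorithm on these IVs. Let $K$ be the set of edges that it finds, and let $\mathcal S$ be the event that all these runs succeed. Conditioning on $K$ will mean conditioning on the record of $\mathcal K$. This determines $\mathcal S$ and leaves $\Pi$ uniform among the extensions of $K$.

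Now run the algorithm once more, on a uniform IV $a$. We will prove that
$$\Pr[\mathcal S\text{ and the new run succeeds}]\le\varepsilon_0\Pr[\mathcal S]+9B\,2^{-s/2},\tag{A.1}$$
where $\varepsilon_0=c_1(L^7sTB/C+hT^2/R)$ for an absolute constant $c_1\ge1$.

This implies the theorem. We may assume $\varepsilon_0\le1$. Let $F_\sigma(\Pi)$ be the success probability over the IV when the advice is $\sigma$. Then $\mathbb EF_\sigma^S$ is the probability that $S$ runs on independent IVs all succeed. Averaging (A.1) over the earlier IVs and iterating gives
$$\mathbb EF_\sigma^S\le\varepsilon_0^S+9SB\,2^{-s/2}\le2\varepsilon_0^S,$$
because $\varepsilon_0\ge1/N$ and $s\ge L^3S$. By Jensen's inequality,
$$\varepsilon(S,T,B)^S\le\sum_{\sigma\in\{0,1\}^S}\mathbb EF_\sigma^S\le2^{S+1}\varepsilon_0^S.$$
Hence $\varepsilon(S,T,B)\le4\varepsilon_0$, which is the stated bound.

### A.2 Neighbourhoods and bad events

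Call $e\in K$ *small* if $|K[e]|\le T$. For a vertex $v$, let $\Gamma(v)$ consist of all edges of $K$ that leave $v$, together with $K[e]$ for every small $e$ that leaves $v$. If this set has more than $2T$ elements, call $v$ *crowded* and redefine $\Gamma(v)=\emptyset$.

Let $A(v)$ be the set of those $z$, among $v$ and the heads of $\Gamma(v)$, for which every edge of $K$ leaving $z$ belongs to $\Gamma(v)$. For $v\notin V(K)$ we have $\Gamma(v)=\emptyset$ and $A(v)=\{v\}$.

We index the queries of the new run by $\tau\in[T]$. A query is *fresh* if its edge is not in $K$. Its free end is the capacity of its answer. For a fresh forward query $\tau$, write $v_\tau$ for its head.

Let $G_\tau$ consist of the edges queried by the new run before time $\tau$, together with $\Gamma(v_{\tau'})$ for all fresh forward $\tau'<\tau$. Define
$$\mathcal V_\tau=V(G_\tau)\cup\{a,\ \text{the capacity of the state queried at time }\tau\},$$
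and let $\Lambda_\tau$ be the set of labels of $G_\tau$. Both sets are determined before the answer at time $\tau$.

The *bad events* are the following.

* **(B1)** $a\in V(K)$.
* **(B2)** Some fresh forward query has a crowded head.
* **(B3)** More than $h$ fresh queries have their free end in $V(K)$.
* **(B4)** Some fresh query $\tau$ has its free end in $\mathcal V_\tau$, or is forward and has its label in $\Lambda_\tau$ or among the labels of $\Gamma(v_\tau)$.

Suppose that the record of $\mathcal K$ is regular, and condition on $K$. Event (B1) has probability at most $Q/C$.

Apply Proposition 1 to this record with $\mathcal V=\Lambda=\emptyset$. If $v$ has both of its properties, then the forward edges leaving $v$ contribute at most $T$ edges to $\Gamma(v)$, and the inverse edge, if any, contributes at most $T$. So there are $O(sB)$ crowded vertices, and (B2) has probability $O(sBT/C)$.

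A fresh query has its free end in $V(K)$ with conditional probability at most $2Q/C$. Since $h\ge24\lambda$, (1.1) bounds the probability of (B3) by $2^{-h}\le1/N$.

Until (B3) occurs we have $|\mathcal V_\tau|,|\Lambda_\tau|\le g$. During that time, each query causes (B4) with probability at most $2g/C+2g/R+4T/R$. Altogether,
$$\Pr[\text{some bad event}\mid K]=O(sTB/C+hT^2/R).\tag{A.2}$$

### A.3 A collision requires an unsafe query

A query $\tau$ is *reachable* if there are fresh forward queries $\tau_1<\dots<\tau_k=\tau$, with $k\le B$, such that the tail of $\tau_1$ is $a$ and the tail of $\tau_{j+1}$ lies in $A(v_{\tau_j})$ for each $j<k$. We call this sequence a *witness*.

For a fresh forward query $\tau$, let $E_\tau$ be the union of $K[e]$ over the edges $e\in K$ that leave $v_\tau$ and are queried at any time during the new run. We call $\tau$ *unsafe* if $|\mathcal V_\tau|,|\Lambda_\tau|\le g$ and $E_\tau$ is not safe for $(v_\tau,\mathcal V_\tau,\Lambda_\tau)$.

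Let $\mathcal E$ be the event that $a\notin V(K)$ and some reachable query is unsafe.

**Lemma 2.** *If the new run succeeds, then $\mathcal E$ or a bad event occurs.*

*Proof.* Suppose that none of these events occurs. For every reachable $\tau$, the set $E_\tau$ is then safe. The edges $e$ in its definition are therefore small, and $E_\tau\subseteq\Gamma(v_\tau)$ because $v_\tau$ is not crowded. Define the *block* of $\tau$ to be $E_\tau$ together with the edge of $\tau$.

We first show that every edge of an output walk lies in the block of a reachable query. The first edge of the walk leaves $a\notin V(K)$, so it is fresh. It was queried forward, since otherwise its free end would be $a$, giving (B4). Thus it is reachable.

Suppose that the $k$-th fresh edge of the walk was queried at time $\tau$ and has a witness of length $k$. Consider the maximal segment of edges of $K$ that follows it in the walk. This segment may be empty. Let $z$ be its last vertex.

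The segment lies in $E_\tau$ and has length at most $B-1$. Hence all edges of $K$ leaving $z$ lie in $\Gamma(v_\tau)$, and $z\in A(v_\tau)$. Moreover $z\notin\mathcal V_\tau$. This follows from the safety of $E_\tau$ if the segment is non-empty, and from the absence of (B4) if it is empty.

The next edge of the walk, if there is one, is fresh and has tail $z$. Since $z\notin\mathcal V_\tau$, it was queried at a time $\tau'>\tau$. Since $z\in\mathcal V_{\tau'}$ and (B4) does not occur, it was queried forward. So it has a witness of length $k+1\le B$, which completes the induction.

Within a block, the heads are distinct and the labels are distinct, by safety and the absence of (B4). If $\tau<\tau'$ are reachable, then the heads and labels of the first block belong to $\mathcal V_{\tau'}$ and $\Lambda_{\tau'}$, while those of the second block do not. Finally, no head in a block equals $a$. Therefore distinct edges of the two walks have distinct heads and distinct labels, and no head is $a$.

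If the two hashes agree, the walks must have the same last edge. Delete it. The remaining walks end at the same vertex, so either both are empty or they again have the same last edge. Continuing in this way shows that the walks are equal, so the run fails. ∎

### A.4 The hybrid run

A *plan* consists of an IV $a$, a tape $U\in\Omega^T$, a set $M\subseteq[T]$ of marked times, and a table $J=(A_\tau,\Gamma_\tau)_{\tau\le T}$. Here $A_\tau$ is a set of at most $2T+1$ vertices and $\Gamma_\tau$ is a set of at most $2T$ pairs of states.

A plan defines the following target algorithm, which we call the *hybrid run*. On input $Y$, it simulates the online algorithm with IV $a$. The query at time $\tau$ is *intercepted* if it is a forward query whose input $x$ satisfies one of two conditions:

* the capacity of $x$ is $a$; or
* for some earlier intercepted time $\tau'\notin M$, the capacity of $x$ lies in $A_{\tau'}$, and $x$ is not the input of a pair in $\Gamma_{\tau'}$.

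An intercepted query is answered by $Y_\tau$ if $\tau\in M$, and by $U_\tau$ otherwise. All other queries are passed to $\Pi$. The simulation stops if its answers cease to be consistent with a permutation.

We choose $a$, $U$ and $Y$ uniformly, and put each time into $M$ with probability $1/(2B)$. All these choices are independent of each other and of $\Pi$. We use the *true table*, whose row $\tau$ is $(A(v),\Gamma(v))$ for $v$ equal to the capacity of $U_\tau$. If $a\notin V(K)$, then by the definition of $A(v)$ no intercepted input is the input of an edge of $K$.

Let $\mathcal E'$ be the event that $a\notin V(K)$, the hybrid run produces a complete transcript consistent with $K$, and some intercepted $\tau\in M$ is unsafe in that transcript.

**Lemma 3.** $\Pr[\mathcal E\mid K]\le8B\Pr[\mathcal E'\mid K]$.

*Proof.* Fix $K$, an IV $a\notin V(K)$, a set $M$, and a possible transcript $t$ of the real run. Let $f$ be its number of fresh queries. The real run produces $t$ with probability at most
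$$(N-Q-T)^{-f}\le2N^{-f},$$
where we used $T(Q+T)\le N/2$.

In the hybrid run, whether a query is intercepted is determined by $K$, $a$, $M$ and the preceding transcript. Indeed, the rule consults only rows whose tape entries have already appeared as answers. An intercepted query is fresh, and it receives the answer prescribed by $t$ with conditional probability $1/N$. Any other fresh query does so with conditional probability at least $1/N$. Queries to edges of $K$ do so with certainty. Hence the hybrid run produces $t$ with probability at least $N^{-f}$.

If $t$ satisfies $\mathcal E$, fix a witness $\tau_1<\dots<\tau_k$ of an unsafe query. The probability that $M$ contains $\tau_k$ and none of $\tau_1,\dots,\tau_{k-1}$ is at least
$$\frac1{2B}\Big(1-\frac1{2B}\Big)^{B-1}\ge\frac1{4B}.$$
For such an $M$, induction on $j$ shows that each $\tau_j$ is intercepted when the hybrid run produces $t$. Thus $\mathcal E'$ occurs. Summing over $t$ and averaging over $a$ proves the lemma. ∎

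### A.5 Conclusion

Fix $(a,U,M)$. Call a table *admissible* if all but at most $h$ of its rows equal $(\{v\},\emptyset)$, where $v$ is the capacity of the corresponding entry of $U$. The number of admissible tables is $\exp(O(hT\ln N))$, which is at most $2^{s/2}$.

Apply Proposition 2 to $\mathcal K$ and the hybrid run of each admissible table. Outside an event of probability $2^{-s/2}$ over $\Pi$, its conclusion holds for all these tables at once. Call that event *exceptional*.

The true table is admissible unless more than $h$ entries of $U$ have capacity in $V(K)$. Given $K$, this has probability at most $2^{-h}\le1/N$ by (1.1).

Now fix $\Pi$ and $(a,U,M)$ for which the exceptional event does not occur and the true table is admissible. Let $X\supseteq K$ be the regular record provided by Proposition 2. Only $Y$ remains random.

Consider $\tau\in M$. The sets $\mathcal V_\tau$ and $\Lambda_\tau$ are determined by $Y_1,\dots,Y_{\tau-1}$, while $y_\tau$ is uniform and independent of these. By Proposition 1, the probability that both sets have size at most $g$ and $y_\tau$ violates property 1 is $O(sB/C)$.

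Suppose instead that $y_\tau$ has property 1, and that $\tau$ is intercepted and unsafe. Subsets of safe sets are safe, so the transcript contains an edge of $K$ that leaves $y_\tau$ and is inverse in $X$. Edges of $K$ are never intercepted when $a\notin V(K)$, so this edge was obtained from $\Pi$. By the definition of $\theta$,
$$\Pr_Y[\mathcal E']\le O\Big(\frac{|M|sB}{C}\Big)+\frac TC\sum_{e\text{ inverse in }X}\theta(e)=O\Big(\frac{|M|sB+L^7sT}{C}\Big).$$

The set $M$ is independent of $\mathcal S$ and has expected size $T/(2B)$. Therefore
$$\Pr[\mathcal S\cap\mathcal E']\le O(L^7sT/C)\Pr[\mathcal S]+2^{-s/2}.$$
By Lemma 1, the record of $\mathcal K$ fails to be regular with probability at most $2^{-s/2}$. Combining these two bounds with (A.2) and Lemmas 2 and 3 gives (A.1). ∎

## Appendix B. Proof of Proposition 2

For fixed $\Pi$, write $\pi(e)=\Pr_Y[\mathcal A\text{ queries }e]$. Note that $\sum_e\pi(e)\le T$.

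### B.1 Flagging vertices

Let $W\subseteq\Omega$, and call an edge *hidden* if its output lies in $W$. Given $W$ and the list of non-hidden edges, one can tell whether a query in either direction asks for a hidden edge.

A *probe* is a run of $\mathcal A$ on an independent uniform input. After $r$ probes, the *view* consists of $W$, the non-hidden edges, the inputs of the probes, and the edges that the probes query.

**Lemma 4.** *For every $\vartheta\in(0,1]$ and $r\ge1$ there is a rule that computes a set $Z\subseteq[C]$ of flagged vertices from the view, with the following guarantees for every fixed $\Pi$ and $W$.*

1. *If $k=\sum_{e\text{ hidden}}\pi(e)$, then $\mathbb E|Z|\le24CL(k+1)/(\vartheta T)$.*
2. *If $e$ is hidden, $\theta(e)\ge\vartheta$ and $\pi(e)\le\vartheta/4$, then $\Pr[\operatorname{tail}(e)\notin Z]\le32/(r\vartheta)$.*

*Proof.* The *trace* of a run is the sequence of its hidden queries, each with its direction, followed by an end symbol. Let $\mu$ be the law of the trace, and let $\nu_{j,y}$ be its law given $y_j=y$. For a word $\omega$, write $\mu(\omega)$ for the probability that the trace starts with $\omega$, and similarly for $\nu_{j,y}$.

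**The statistic.** Fix $j$ and $y$, and abbreviate $\nu=\nu_{j,y}$. Let $\mathcal T$ be the set of words $\omega$ that satisfy $\nu(\omega)>2\mu(\omega)$ and have no shorter prefix with this property. The set $\mathcal T$ is prefix-free and does not contain the empty word. Put
$$\beta_{j,y}=\sum_{\omega\in\mathcal T}\nu(\omega).$$
For a word $\omega$ with $\mu(\omega)>0$ and a trace $t$, define
$$\gamma(\omega)=\sum_{\xi:\ \omega\xi\in\mathcal T}\frac{\nu(\omega\xi)}{\mu(\omega)},\qquad w_{j,y}(t)=\sum_{\omega\text{ a proper prefix of }t}\gamma(\omega),$$
where $\xi$ ranges over single symbols. Then $\mathbb E_\mu w_{j,y}=\sum_\omega\mu(\omega)\gamma(\omega)=\beta_{j,y}$.

If $\gamma(\omega)>0$, then $\nu(\omega)\le2\mu(\omega)$ by the minimality of the words in $\mathcal T$. Writing $\omega'\succeq\omega$ when $\omega$ is a prefix of $\omega'$, we obtain
$$\mathbb E_\mu w_{j,y}^2\le2\sum_\omega\gamma(\omega)\sum_{\omega'\succeq\omega}\mu(\omega')\gamma(\omega')\le2\sum_\omega\gamma(\omega)\nu(\omega)\le4\beta_{j,y}.$$

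Let $w_y$ and $\beta_y$ be the averages of $w_{j,y}$ and $\beta_{j,y}$ over $j\in[T]$. Then $\mathbb E_\mu w_y=\beta_y$, and $\mathbb E_\mu w_y^2\le4\beta_y$ by convexity. We flag $y$ if the mean of $w_y$ over the $r$ probes is at least $\vartheta/4$.

**The rule uses only the view.** Let $\omega$ be a prefix of the trace of a probe. The view contains the answers to all queries in $\omega$. For any input $Y$, we can therefore simulate $\mathcal A$ until its trace departs from $\omega$ or produces one symbol beyond $\omega$. The answer to that last query is not needed. Doing this for all $Y$ gives the values of $\mu$ and $\nu_{j,y}$ on $\omega$, on its prefixes and on all words $\omega\xi$. These values determine $\gamma(\omega)$.

**Few vertices are flagged.** Let $F$ be the event that the trace has a prefix in $\mathcal T$. Then $\nu(F)=\beta_{j,y}$ and $\mu(F)\le\beta_{j,y}/2$. The inequality $\mathrm{KL}(\nu\|\mu)\ge\mathbb E_\nu\phi-\ln\mathbb E_\mu e^\phi$, applied with $\phi=(\ln2)\mathbf 1_F$, gives
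$$\mathrm{KL}(\nu_{j,y}\|\mu)\ge(\ln2-1/2)\beta_{j,y}\ge\beta_{j,y}/6.$$
Since $y_1,\dots,y_T$ are independent,
$$\frac TC\sum_y\beta_y\le6\sum_{j=1}^T\mathsf I(y_j;\text{trace})\le6\,\mathsf H(\text{trace}),$$
where $\mathsf I$ and $\mathsf H$ denote mutual information and entropy.

The traces form a prefix-free code over $2N+1$ symbols, with expected length $k+1$. Hence $\mathsf H(\text{trace})\le(k+1)\ln(2N+1)\le(k+1)L$. Markov's inequality gives $\mathbb E|Z|\le(4/\vartheta)\sum_y\beta_y$, which proves the first claim.

**The required tails are flagged.** Let $e$ be as in the second claim and let $y$ be its tail. Whether $e$ is queried is determined by the trace. Every trace outside $F$ has $\nu$-probability at most twice its $\mu$-probability. Therefore
$$\nu_{j,y}(e\text{ is queried})\le\beta_{j,y}+2\pi(e).$$
Averaging over $j$ gives $\beta_y\ge\theta(e)-2\pi(e)\ge\vartheta/2$. By Chebyshev's inequality, $y$ is unflagged with probability at most $16/(r\beta_y)\le32/(r\vartheta)$. ∎

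### B.2 A single scale

**Lemma 5.** *Fix an exploration, an integer $1\le m\le2S$ and $\vartheta\in(0,1]$. Put $q=4mT$ and $n=\lceil L^5s/\vartheta\rceil$. Let $\mathcal G$ be the event that the first $q$ edges of the record include $n$ inverse edges with $\theta(e)\ge\vartheta$ and $\pi(e)\le2L/m$. Then $\Pr[\mathcal G]\le e^{-L^2s}$.*

*Proof.* We may assume that $\Pr[\mathcal G]>0$, so that $n\le q$. Set
$$\rho=\frac{\vartheta}{L^3},\qquad\alpha=\frac{\rho n}{q}\le\rho,\qquad r=\Big\lceil\frac{L^2}{\vartheta}\Big\rceil,\qquad\delta=\frac{2400L^2\alpha}{\vartheta}.$$

From $n\le q$ and $s\ge4T$ we get $m\ge L^5/\vartheta\ge r$. In particular, $2L/m\le2\vartheta/L^4$. Also $\rho n\ge L^2s$, which gives $\alpha T\ge1$. Assumption 1 and $q\le8ST\le8C$ now yield
$$\alpha R\ge L,\qquad\max\{rT,\rho n\}\le q\le8\alpha N/L,\qquad\rho n=\alpha q\le\alpha^2N.\tag{B.1}$$

We compare two distributions of $\Pi$, $W$ and $r$ independent probes. Under both, $Z$ is the set given by Lemma 4.

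* Under $\mathsf P_0$, the permutation is uniform, and each state belongs to $W$ independently with probability $\alpha$.
* Under $\mathsf P_1$, the permutation is conditioned on $\mathcal G$, and $H$ is the set of the first $n$ edges witnessing $\mathcal G$. Edges are hidden independently, with probability $\rho$ for those in $H$ and $\alpha$ for the others.

Call a hidden edge *unseen* if no probe queries it, and let $I$ be the set of inputs of the unseen edges. The set $I$ is determined by the view. Call the view *good* if $|I|\ge\alpha N/4$ and at most $3\delta\alpha N$ elements of $I$ have flagged capacity.

Let $\mathcal F_b$ be the event that the view is good, at most $20\rho n$ of the first $q$ edges of the record are hidden, and at least $b$ of those first $q$ edges are unseen inverse edges with flagged tail.

**The bound under $\mathsf P_0$.** Condition on a good view. The set $Z$ is now fixed, and the unseen edges form a uniform bijection from $I$ to the set of remaining outputs.

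Run the exploration, and consider the first $\lfloor20\rho n\rfloor$ unseen edges that it finds. At each of them, at least $\alpha N/4-20\rho n\ge\alpha N/8$ inputs are still available, by (B.1). So each is an inverse edge with flagged tail with conditional probability at most $24\delta$. For integers $b\ge\rho n/2$, (1.1) gives
$$\mathsf P_0[\mathcal F_b]\le(40e\cdot24\delta)^b\le(3000\delta)^b.\tag{B.2}$$

**Typical behaviour under $\mathsf P_1$.** Let $b$ be the number of unseen edges of $H$ with flagged tail, and let $b'$ be the number of other hidden edges of $H$. Each of the following five statements holds with probability at least $9/10$.

1. We have $|Z|\le\delta C$. Indeed, $\mathbb E(k+1)\le2L\rho n/m+\alpha T+1\le10L\alpha T$. Lemma 4 gives $\mathbb E|Z|\le\delta C/10$, and Markov's inequality applies.
2. We have $|W|\ge\alpha N/2$, and every vertex is the tail of at most $2\alpha R$ hidden edges outside $H$. This follows from Chernoff bounds, $\alpha R\ge L$, and a union bound over the vertices.
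3. At most $20\rho n$ of the first $q$ edges are hidden. Their expected number is at most $\rho n+\alpha q=2\rho n$.
4. We have $b+b'\ge0.9\rho n$. This sum is binomial with mean $\rho n\ge L^2s$.
5. We have $b'\le\rho n/L$. Given $\Pi$ and $W$, a hidden edge of $H$ is queried by a probe with probability at most $2rL/m\le4/L^2$. By Lemma 4, its tail is unflagged with probability at most $32/L^2$. Thus $\mathbb Eb'\le36\rho n/L^2$.

With probability at least $1/2$ all five hold. In that case $|I|\ge\alpha N/2-rT\ge\alpha N/4$. The number of elements of $I$ with flagged capacity is at most
$$2\alpha R|Z|+20\rho n\le2\delta\alpha N+20\alpha^2N\le3\delta\alpha N.$$
So the view is good, $b\ge\rho n/2$, and $\mathcal F_b$ occurs.

**Change of measure.** Since $\alpha\le\rho$ and $\rho/\alpha=q/n\le N$, every outcome satisfying the five statements has
$$\frac{d\mathsf P_1}{d\mathsf P_0}\le\frac{(\rho/\alpha)^{b+b'}}{\Pr[\mathcal G]}\le\frac{e^{\rho n}(\rho/\alpha)^b}{\Pr[\mathcal G]}.$$
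Summing over the possible values of $b$ and using (B.2), we obtain
$$\frac12\Pr[\mathcal G]\le e^{\rho n}\sum_{b\ge\rho n/2}\Big(\frac{3000\,\delta\rho}{\alpha}\Big)^b.$$
Now $\delta\rho/\alpha=2400/L$, so the ratio of this geometric series is at most $e^{-6}$ when $c_0$ is large. Hence $\Pr[\mathcal G]\le4e^{-2\rho n}\le e^{-L^2s}$. ∎

### B.3 Summing over scales

Draw $S$ independent uniform inputs for $\mathcal A$, and call this tuple the *pilot*. Consider the exploration that runs $\mathcal A$ on these inputs and then runs $\mathcal K$. It makes at most $Q$ queries. Let $X$ be its record.

For each fixed pilot, apply Lemma 1. Also apply Lemma 5 for all powers of two $m\in[1,2S]$ and $\vartheta\in[1/(2Q),1]$. There are $O(L^2)$ such pairs. The probability that $X$ is not regular or that one of the events $\mathcal G$ occurs is at most
$$4\cdot2^{-3s}+O(L^2)e^{-L^2s}\le2^{-s-1}.$$
By Markov's inequality, for all but a $2^{-s}$ fraction of permutations, at least half of the pilots avoid all these events. Fix such a permutation.

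For an edge with $\lceil L/\pi(e)\rceil\le S$, the first $\lceil L/\pi(e)\rceil$ pilot runs all miss it with probability at most $e^{-L}$. Since $Ne^{-L}<1/2$, we can choose a pilot that avoids the events above and misses no such edge.

For $e\in X$, let $\ell$ be the index of the first pilot run that finds $e$, with $\ell=S+1$ if there is none. If $\ell\ge2$, our choice of pilot gives $\pi(e)<L/(\ell-1)\le2L/\ell$. For $\ell=1$ the bound $\pi(e)\le2L/\ell$ is trivial.

Let $m$ be the power of two with $m\le\ell<2m$. Then $\pi(e)\le2L/m$, and $e$ is among the first $4mT$ edges of $X$.

Group the inverse edges of $X$ according to $m$ and to the power of two $\vartheta$ with $\vartheta\le\theta(e)<2\vartheta$. The edges with $\theta(e)<1/Q$ contribute at most $1$ to the sum. Each of the $O(L^2)$ groups containing the other edges has fewer than $\lceil L^5s/\vartheta\rceil$ members, and so contributes at most $2L^5s$. The total is $O(L^7s)$. ∎

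## Appendix C. Auxiliary technical results

### C.1 Proof of Lemma 1

Given the past, a new edge is a clash with probability at most $4Q/C$, and a label clash with probability at most $2T/R$. We have $4Q^2/C=16S\lambda$ and $2QT/R\le S$, and both are at most $s/2$. By (1.1), each of the first two conditions of Definition 3 fails with probability at most $2^{-3s}$.

A new forward edge has its label in a fixed set $\Lambda$ with conditional probability at most $2|\Lambda|/R$. So the third condition fails for $\Lambda$ with probability at most $2^{-L|\Lambda|-3s}$. The sum over all $\Lambda$ is $(1+2^{-L})^R2^{-3s}\le2\cdot2^{-3s}$. ∎

### C.2 Proof of Proposition 1

Let $P$ be the set of vertices consisting of both ends of every clash, the tail of every label clash, the vertices of $\mathcal V$, and the tail of every forward edge with label in $\Lambda$. By regularity and $T^2\le R/L$,
$$|P|\le12s+g+g(12Q/R+L)=O(s).$$

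Exclude every vertex of $P$ together with its first $B$ ancestors. Also exclude every vertex $v$ with $|D(v)|>T$. Each tree edge belongs to at most $2B$ of the sets $D(v)$, so there are at most $2BQ/T=4SB$ vertices of this last kind. In total $O(sB)$ vertices are excluded. Let $v$ be any other vertex.

Two inverse edges leaving $v$ would have the same free end. The later one would be a clash, giving $v\in P$. This proves property 2.

Next, every walk in $X$ of length at most $B$ that starts from $v$ with a forward edge consists of tree edges. To see this, suppose that its first $j<B$ edges are tree edges and end at $z$. Then $z\notin P$, so no edge with an end at $z$ is a clash. If $j\ge1$ and the next edge were inverse, it would share the free end $z$ with the preceding edge, and the later of the two would be a clash. So the next edge is forward, and it is a tree edge.

Let $E$ be the union in property 1. We have shown that $E\subseteq D(v)$, and hence $|E|\le T$. Because the tree edges form a forest, the heads of $E$ are distinct and differ from $v$. No end of an edge of $E$ lies in $P$. Thus no head lies in $\mathcal V$ and no label lies in $\Lambda$.

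It remains to show that the labels are distinct. Suppose that distinct edges $f',f\in E$ have the same label, with $f'$ earlier in the record. The tree walk from $v$ through $f'$ and the tree walk from $v$ to the tail of $f$ are both present before $f$. At that time we also have $|D(v)|\le T$.

The vertex $w$ in the definition of a label clash for $f$ therefore exists, and it is $v$ or one of the first $B$ ancestors of $v$. It follows that $f'\in D(w)$ at that time. So $f$ is a label clash and its tail lies in $P$, a contradiction. ∎
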